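# A second-moment proof of Rubin's criterion for urns with bounded batches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schapira proved that a Pólya urn with a non-decreasing weight function $w$ and a bounded number of draws per step fixates on one colour if and only if $\sum 1/w(j)<\infty$. His proof constructs a continuous-time embedding with dependent time lines. We give a one-page proof in discrete time. Both directions come from one product martingale, and the harder direction reduces to $(1+x)(1-x)=1-x^2$ and the Cauchy–Schwarz inequality.

## 1. Introduction

Let $w:\{0,1,2,\dots\}\to(0,\infty)$ be non-decreasing, and let $(\sigma_n)_{n\ge1}$ be positive integers. An urn starts with $R_0\ge0$ red balls and $B_0\ge0$ blue balls. Write $R_n,B_n$ for the counts after $n$ steps and $\mathcal F_n$ for the history up to then. Step $n+1$ adds $\sigma_{n+1}$ balls. Given $\mathcal F_n$, their colours are independent, and each is red with probability
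$$\frac{w(R_n)}{w(R_n)+w(B_n)}$$
and blue otherwise. Let $R_\infty$ and $B_\infty$ be the limits of the counts.

**Theorem** (Schapira [5, Theorem 1.1]). *Suppose that $\sigma_n\le K$ for some integer $K$ and all $n$. The following are equivalent:*

- (a) $\sum_j 1/w(j)<\infty$;
- (b) $\mathbb P(R_\infty<\infty)>0$;
- (c) $\mathbb P(R_\infty<\infty\text{ or }B_\infty<\infty)=1$.

### Previous work

The case $\sigma_n\equiv1$ is Rubin's theorem, published by Davis [1]. It is proved with independent exponential clocks and does not require $w$ to be monotone.

For constant $\sigma_n\equiv d$, Launay [2] proved (a)⇒(c) by adapting an argument of Limic and Tarrès [3]. His proof uses an additive martingale, two stopping-time arguments and a case distinction on the growth of $w$. Qin [4] extended this result to several colours and to some non-monotone weights, using a continuous-time construction with delays.

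For general bounded $(\sigma_n)$, the only proof we know of is Schapira's [5, Sections 4.1–4.2]. It builds a continuous-time process in which a partly used clock is carried from each step to the next. It then verifies that this process has the law of the urn, shows that its total duration is finite, and bounds its two dependent time lines by independent series. The converse direction is a separate computation.

### What is new

The contribution is the proof in Section 2. It replaces the embedding and its analysis by a second-moment estimate for one explicit martingale, and the same martingale gives the converse. The proof has no auxiliary randomness, coupling or stopping times, and it treats all summable weights at once. It does not assume Rubin's theorem.

We use only three textbook facts [7, Chapters 11, 12 and 14]:

- A non-negative martingale is almost surely bounded.
- A martingale bounded in $L^2$ converges almost surely and in $L^2$.
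- Lévy's 0–1 law: $\mathbb P(F\mid\mathcal F_n)\to\mathbf 1_F$ almost surely for every $F\in\sigma(\bigcup_n\mathcal F_n)$.

Our martingale is the multiplicative form of the additive martingale used in [2]. For single draws, products of the same shape appear in an identity of Tóth [6]. The last step, which gives the leading colour a head start and applies Lévy's law, follows [5].

Section 3, which is not needed for the theorem, extends the argument to any finite number of colours and to batch sizes that depend on the past.

## 2. Proof of the theorem

### The martingale

Fix $\lambda>0$ and put $x_j=\lambda/w(j)$. This sequence is non-increasing. Give each ball added at step $n+1$ the *factor*
$$1+x_{R_n}\ \text{ if it is red},\qquad 1-x_{B_n}\ \text{ if it is blue}.$$
Let $Z_n(\lambda)$ be the product of the factors of all balls added in the first $n$ steps, with $Z_0(\lambda)=1$. Given $\mathcal F_n$, the factors of step $n+1$ are independent, and each has mean
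$$\frac{\big(w(R_n)+\lambda\big)+\big(w(B_n)-\lambda\big)}{w(R_n)+w(B_n)}=1 .$$
Hence **$Z_n(\lambda)$ is a martingale with mean 1, for every $\lambda$.**

Number the red balls added at step $n+1$ by the integers $j$ with $R_n\le j<R_{n+1}$, and number the blue balls likewise. Such a $j$ satisfies $j-K\le R_n\le j$, and similarly for blue. Therefore
$$1+x_j\le\text{factor of red ball }j\le 1+x_{j-K},\qquad \text{factor of blue ball }j\le 1-x_j. \tag{1}$$
The bound involving $x_{j-K}$ is used only for $j\ge K$.

### If (a) fails, so do (b) and (c)

Take $\lambda=w(0)/2$. All factors are then at least $1/2$, so $Z_n(\lambda)$ is positive and hence almost surely bounded. But on $\{B_\infty<\infty\}$ we have $R_n\to\infty$, so (1) and $\sum x_j=\infty$ give
$$Z_n(\lambda)\ge 2^{-B_\infty}\prod_{R_0\le j<R_n}(1+x_j)\longrightarrow\infty .$$
Thus $\mathbb P(B_\infty<\infty)=0$. Exchanging the colours gives $\mathbb P(R_\infty<\infty)=0$.

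### If (a) holds, so do (b) and (c)

**Lemma.** *If (a) holds and $R_0\ge B_0+K$, then*
$$\mathbb P(B_\infty<\infty)\ge c_K:=(1-e^{-1/16})^2e^{-K/4}.$$

*Proof.* By (a), we can choose $\lambda$ so that $\sum_{j\ge B_0}x_j^2=1/16$. In particular, $x_j\le1/4$ for $j\ge B_0$.

Every factor has the form $1\pm x_j$ with $j\ge B_0$. Each index $j$ is used at most $2K$ times, because at most one step adds red balls starting from red count $j$, and likewise for blue. For $|x|\le1/4$ we have
$$(1+x)^2=(1+2x)\Big(1+\frac{x^2}{1+2x}\Big)\le(1+2x)\,e^{2x^2}.$$
Multiplying over the factors gives $Z_n(\lambda)^2\le e^{K/4}Z_n(2\lambda)$. Since $\mathbb E Z_n(2\lambda)=1$, the martingale $Z_n(\lambda)$ is bounded in $L^2$. Its limit $Z$ therefore satisfies
$$\mathbb E Z=1,\qquad \mathbb E Z^2\le e^{K/4}.$$

On $\{B_\infty=\infty\}$, every blue ball $j\ge B_0$ is eventually added. Also, every added red ball $j$ has $j-K\ge R_0-K\ge B_0$. So on this event (1) gives
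$$Z\le\prod_{j\ge B_0}(1+x_j)\prod_{j\ge B_0}(1-x_j)=\prod_{j\ge B_0}(1-x_j^2)\le e^{-1/16},$$
where the products converge by (a). By the Cauchy–Schwarz inequality,
$$1=\mathbb E Z\le e^{-1/16}+\mathbb E\big[Z\,\mathbf 1_{\{B_\infty<\infty\}}\big]\le e^{-1/16}+\sqrt{e^{K/4}\,\mathbb P(B_\infty<\infty)} .$$
Rearranging proves the lemma. ∎

Now let $R_0,B_0$ be arbitrary. On $\{R_n\ge B_n\}$, the next $K$ steps add only red balls with conditional probability at least $2^{-K^2}$. Indeed, they add at most $K^2$ balls, and each is red with probability at least $1/2$ as long as red is not behind. If this happens, then $R_{n+K}\ge B_{n+K}+K$, and the lemma applies to the urn restarted at time $n+K$. The same holds with the colours exchanged. With $\delta=2^{-K^2}c_K$, we obtain
$$\mathbb P(B_\infty<\infty\mid\mathcal F_n)\ge\delta\ \text{ on }\{R_n\ge B_n\},\qquad
\mathbb P(R_\infty<\infty\mid\mathcal F_n)\ge\delta\ \text{ on }\{B_n\ge R_n\}. \tag{2}$$

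So the event $F=\{R_\infty<\infty\text{ or }B_\infty<\infty\}$ satisfies $\mathbb P(F\mid\mathcal F_n)\ge\delta$ for all $n$. Lévy's law gives $\mathbf 1_F\ge\delta>0$ almost surely, which is (c).

Finally, with positive probability the first $n=R_0$ steps add only blue balls, and then $B_n\ge R_n$. So (2) also gives (b). This proves the theorem. ∎

## 3. More colours and adaptive batches

Consider an urn with finitely many colours and fixed initial counts, adapted to a filtration $(\mathcal F_n)$. Suppose that $\sigma_{n+1}\in\{1,\dots,K\}$ is $\mathcal F_n$-measurable. Given $\mathcal F_n$, each of the $\sigma_{n+1}$ new balls independently takes a colour with probability proportional to $w$ of that colour's count at time $n$. As before, $w$ is non-decreasing.

**Proposition.** *If $\sum_j1/w(j)<\infty$, then almost surely exactly one colour is drawn infinitely often. Otherwise, almost surely every colour is drawn infinitely often.*

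*Proof.* At least one colour is drawn infinitely often. Fix any two colours, call them red and blue, and give all other balls the factor $1$. The terms $+\lambda$ and $-\lambda$ still cancel in the mean of a factor, so $Z_n(\lambda)$ is still a martingale.

If the series diverges, the argument of Section 2 gives $\mathbb P(R_\infty=\infty,\ B_\infty<\infty)=0$. The pair of colours was arbitrary, so the second assertion follows.

If the series converges, the lemma holds with the same proof. It also applies conditionally on $\mathcal F_n$. Indeed, conditioned on any event of $\mathcal F_n$ that has positive probability and fixes the counts at time $n$, the restarted urn is again of the type considered here.

Only the head start needs a new argument. Suppose that $R_0\ge B_0$, take $\lambda=w(B_0)$, and let $T=\inf\{n:R_n\ge R_0+K\}$, which may be infinite. The first blue ball has factor $0$, each red ball has factor at most $2$, and fewer than $2K$ red balls are added up to time $T$. Hence
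$$1=\mathbb E\,Z_{n\wedge T}(\lambda)\le4^K\,\mathbb P(B_{n\wedge T}=B_0).$$
Letting $n\to\infty$ gives $\mathbb P(B_T=B_0)\ge4^{-K}$. On this event, either $T=\infty$ and $B_\infty=B_0$, or $T<\infty$ and the lemma applies at time $T$. So $\mathbb P(B_\infty<\infty)\ge4^{-K}c_K$.

Restarting at time $n$ gives (2) with $\delta=4^{-K}c_K$. By Lévy's law, almost surely red and blue are not both drawn infinitely often. This holds for every pair of colours, which proves the first assertion. ∎
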